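\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{#1.\,}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{Approximation of sections and projections of convex bodies by polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a convex body $K\subseteq\R^n$, let $v_N(K)$ be the Banach--Mazur distance from $K$ to the set of polytopes with at most $N$ vertices. If $K$ is symmetric, then $v_N(K)=O(\sqrt n)$ for a polynomial $N$. For general bodies, the known bounds are almost linear in $n$.

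We determine how this gap closes when $k$ dimensions are discarded. Up to logarithmic factors, every centered convex body has a central section of codimension $k\le n/2$ within distance
\[
  \frac{n}{\sqrt k}
\]
of a polytope with $O(n)$ vertices. This is optimal: we construct a centered body for which no central section of codimension at most $k$ admits a better approximation, with any center of homothety and any quasi-polynomial number of vertices. In particular, the symmetric exponent $1/2$ is restored exactly when $k=n^{1-o(1)}$.

The same estimates hold for the approximation of projections by polytopes with few facets.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of geometric functional analysis is to compare a convex body with a simpler one. The usual measure of closeness of convex bodies $K,L\subseteq\R^n$ is the Banach--Mazur distance
\[
 d(K,L)=\inf\{\lambda\ge1:\ L-x\subseteq T(K-y)\subseteq\lambda(L-x)\},
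\]
where $x,y$ range over $\R^n$ and $T$ over $GL(n)$. Let $v_N(K)$ be the infimum of $d(K,P)$ over polytopes $P$ with at most $N$ vertices, and define $f_N(K)$ in the same way with facets in place of vertices. The computational meaning of these quantities is discussed in \cite{BV}. Throughout, $C,c,a$ denote positive absolute constants.

For symmetric bodies, Barvinok \cite{Barvinok} showed that
\begin{equation}\label{eq:sym}
 v_N(K)\le C\sqrt{\frac{n}{\log N}\,\log\frac{n}{\log N}},\qquad Cn\le N\le e^{cn}.
\end{equation}
The example of the Euclidean ball leaves room only for logarithmic improvements. Without symmetry, the available estimate is
\begin{equation}\label{eq:nonsym}
 v_N(K)\le C\frac{n}{\log N},\qquad n^2\le N\le e^{cn};
\end{equation}
see Szarek \cite{Szarek}, Brazitikos, Chasapis and Hioni \cite{BCH}, and Nasz\'odi \cite{Naszodi}. Huang and Rudelson \cite{HR} recently proved that \eqref{eq:nonsym} cannot be improved if the homothety is centered at the barycenter or at the Santal\'o point of $K$. They asked whether a different center could do better.

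Many differences between symmetric and general bodies disappear after passing to a section or a projection of high dimension; see, e.g., \cite{MP}. In the example of \cite{HR}, all the asymmetry lies along one axis, and the hyperplane sections orthogonal to this axis satisfy \eqref{eq:sym}. One is thus led to ask whether the hardness of approximation is always caused by a few directions, and how many dimensions have to be sacrificed to recover the symmetric rate.

Our main result gives the answer for polynomial $N$ and every codimension up to $n/2$. A body is called centered if its barycenter is the origin.

\begin{theor}\label{thm:main}
Let $n$ be sufficiently large, and let
\begin{equation}\label{eq:range}
 1\le k\le n/2,\qquad Cn\le N\le e^n.
\end{equation}
\begin{enumerate}
\item[(i)] For every centered convex body $K\subseteq\R^n$, there is a linear subspace $E$ of codimension $k$ such that
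\[
 v_N(K\cap E)\le \frac{Cn\log^a n}{\sqrt{k\log(N/n)}}.
\]
\item[(ii)] There is a centered convex body $K\subseteq\R^n$ such that every linear subspace $E$ of codimension at most $k$ satisfies
\[
 v_N(K\cap E)\ge \frac{cn}{\sqrt k\,\log^2N}.
\]
\end{enumerate}
\end{theor}

Suppose that $N$ is polynomial or quasi-polynomial in $n$. Then both bounds equal $n/\sqrt k$ up to powers of $\log n$. The distance $n^{1/2+o(1)}$ can therefore be guaranteed if and only if $k=n^{1-o(1)}$. Part (ii) allows an arbitrary center of homothety, and the body in it is explicit. In the other direction, for $k=\lceil n/100\rceil$, part (i) recovers \eqref{eq:sym} up to powers of $\log n$ in the whole range of $N$.

Some restriction on the position of the sections is natural here, since a smooth body has almost ellipsoidal hyperplane sections near its boundary. The statement about facets concerns projections, and requires no centering.

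\begin{theor}\label{thm:dual}
Let $n$ be sufficiently large, and assume \eqref{eq:range}.
\begin{enumerate}
\item[(i)] For every convex body $L\subseteq\R^n$, there is a projection $\Pi$ of rank $n-k$ such that
\[
 f_N(\Pi L)\le \frac{Cn\log^a n}{\sqrt{k\log(N/n)}}.
\]
\item[(ii)] There is a convex body $L\subseteq\R^n$ such that every projection $\Pi$ of rank at least $n-k$ satisfies
\[
 f_N(\Pi L)\ge \frac{cn}{\sqrt k\,\log^2N}.
\]
\end{enumerate}
\end{theor}

A different argument gives the upper bound in the two remaining cases.

\begin{theor}\label{thm:other}
Let $n$ be sufficiently large, $2\le k\le n/2$, and $n^4\le N\le e^n$. For every convex body $K\subseteq\R^n$ containing the origin in its interior, there are a projection $\Pi$ of rank $n-k$ and a linear subspace $E$ of codimension $k$ such that
\[
 \max\big(v_N(\Pi K),\,f_N(K\cap E)\big)\le\frac{Cn\log^a n}{\sqrt{k\log N}}.
\]
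\end{theor}

The upper bounds rest on the $MM^*$-estimate of Bizeul and Klartag \cite{BK}. They do not come from applying \eqref{eq:sym} to an almost symmetric image of the body: by \cite{GLT}, all projections of proportional rank may have polynomially large asymmetry.

For the lower bounds, we start from a pair of test vectors of the kind used in \cite{HR}, and place about $\sqrt k\log N$ independent copies of this pair in randomly chosen coordinate blocks. The body consists of all points at which the resulting random functional is rarely large. It is big enough to absorb the correction that moves a test vector into a given subspace of codimension $k$.

Two questions are left open. When $\log N$ is a power of $n$ and $k$ is much smaller than $n$, the two parts of Theorem \ref{thm:main} differ by a power of $n$. Also, we know that Theorem \ref{thm:other} is optimal up to logarithms only when $k$ is within logarithmic factors of $n$.

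\section{Notation and standard tools}

We write $|L|$ for the volume, $\norm{\cdot}$ for the Euclidean and operator norms, $B_2^n$ for the Euclidean unit ball, and $\Pi_E$ for the orthogonal projection onto $E$. The support function of $L$ is $h_L(u)=\sup_{x\in L}\ip xu$, and its Gaussian mean width is $w(L)=\Exp h_L(G)$, where $G$ is a standard Gaussian vector. If the origin is interior to $L$, then $L^\circ=\{u:h_L(u)\le1\}$ is the polar body and $\norm{\cdot}_L=h_{L^\circ}$ is the gauge of $L$. The polar of $L\cap E$ in $E$ is $\Pi_EL^\circ$.

Projections with the same kernel have linearly equivalent images, so we may use orthogonal projections for any convenient Euclidean structure. Note also that if $P\subseteq z+\lambda(P-z)$ for a convex body $P$ and some $\lambda>1$, then $z\in P$. Indeed, $z+\lambda^{-j}(P-z)\subseteq P$ for all $j\ge1$.

The only deep result that we use combines the estimate for $w(L^\circ)$ due to Bizeul and Klartag with the estimate for $w(L)$ due to E.~Milman. A centered body is called isotropic if the uniform measure on it has the identity covariance matrix.

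\begin{theor}[\cite{BK,EM}]\label{thm:BK}
Every isotropic convex body $L\subseteq\R^n$, $n\ge2$, satisfies
\[
 w(L)\,w(L^\circ)\le Cn\log^a n.
\]
\end{theor}

The following facts can be found in \cite[Chapters 7 and 9]{Vershynin}.

\begin{lemma}[Gaussian mean width]\label{lem:width}
Let $L\subseteq\R^n$ be a convex body containing the origin.
\begin{enumerate}
\item For $1\le j<n$, there is a subspace $E$ of codimension $j$ with $L\cap E\subseteq Cj^{-1/2}w(L)B_2^n$.
\item If $L$ contains $M$ points at mutual distances at least $r$, then $w(L)\ge cr\sqrt{\log M}$.
\item For every linear operator $A$, $w(AL)\le\norm Aw(L)$.
\end{enumerate}
\end{lemma}

Following Nasz\'odi \cite{Naszodi}, we select vertices by means of the $\varepsilon$-net theorem; see \cite{KPW}.

\begin{lemma}\label{lem:net}
Let $\nu$ be a probability measure on $\R^n$, and let $0<\varepsilon\le1/2$. There is a set of at most $Cn\varepsilon^{-1}\log(1/\varepsilon)$ points of the support of $\nu$ that meets every closed half-space of measure at least $\varepsilon$.
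\end{lemma}

The volume estimates of Carl and Pajor \cite{CP} and Gluskin \cite{Gluskin} for polytopes contained in a ball or containing it imply
\begin{equation}\label{eq:ball}
 \min\big(v_N(B_2^d),f_N(B_2^d)\big)\ge c\sqrt{d/\log N}.
\end{equation}

The last two lemmas are elementary, and their proofs appear in the Appendix.

\begin{lemma}\label{lem:mgf}
Let $\xi_1,\dots,\xi_t$ be independent centered random variables with $|\xi_r|\le B$ and $\sum_r\Exp\xi_r^2\le\sigma^2$. Then $\Exp\exp(s\sum_r\xi_r)\le\exp(s^2\sigma^2)$ whenever $|s|\le1/B$.
\end{lemma}

\begin{lemma}\label{lem:cov}
Let $L\subseteq P$ be convex bodies with $|P|\le2|L|$. If the covariance matrix of $L$ is $I$, then that of $P$ lies between $\frac12I$ and $48I$.
\end{lemma}

\section{Approximation of sections by polytopes with few vertices}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
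We may assume that $K$ is isotropic. By Lemma \ref{lem:width}, there is a subspace $E$ of codimension $k$ such that
\[
 K\cap E\subseteq rB_2^n,\qquad r=Cw(K)/\sqrt k.
\]
Let $\gamma$ be the standard Gaussian measure on $E$, and set
\[
 b=w(K^\circ),\qquad \tau=\min\Big(b,\ \frac1r\sqrt{\tfrac12\log(N/n)}\Big).
\]
Jensen's inequality gives $\int_E\norm z_K\,d\gamma(z)\le\Exp\norm G_K=b$.

\step{Step 1: Measure of the caps}
Fix $u\in E\setminus\{0\}$. Choose $x\in K\cap E$ with $\ip xu=h_{K\cap E}(u)$, and put $v=\tau x$. Then $\norm v_K\le b$ and $\norm v^2\le\frac12\log(N/n)$. The set
\[
 A=\{z\in E:\ \ip zu\ge0,\ \norm z_K\le8b,\ \ip zv\le2\norm v\}
\]
has measure at least $\frac12-\frac18-\frac18=\frac14$. Hence
\[
 \gamma(A+v)=\int_Ae^{-\ip zv-\norm v^2/2}\,d\gamma(z)
 \ge\frac14e^{-2-\norm v^2}\ge\frac1{30}\sqrt{\frac nN}=:\varepsilon.
\]
Every $z\in A+v$ lies in $9b(K\cap E)$ and satisfies $\ip zu\ge\tau h_{K\cap E}(u)$.

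\step{Step 2: Choice of the vertices}
Apply Lemma \ref{lem:net} to $\gamma$ conditioned on $9b(K\cap E)$. If the constant in \eqref{eq:range} is large enough, the resulting set has at most $N$ points. Let $P$ be its convex hull divided by $9b$. Then $P\subseteq K\cap E$, and $h_P\ge\frac{\tau}{9b}h_{K\cap E}$ by Step 1. Therefore
\[
 v_N(K\cap E)\le\frac{9b}{\tau}\le9+\frac{Cw(K)w(K^\circ)}{\sqrt{k\log(N/n)}}.
\]
It remains to use Theorem \ref{thm:BK} and the inequality $k\log(N/n)\le n^2$.
\end{proof}

\subsection{Construction of the body}\label{sec:construction}

We build one body for both lower bounds. The proof of Theorem \ref{thm:dual} will use one additional dimension, which explains the parameter $\kappa$ below.

\begin{defi}[Parameters]
Given $n,k,N$ satisfying \eqref{eq:range}, set
\[
 \kappa=k+1,\qquad \ell=\log N,\qquad m=\lceil16\ell\rceil,\qquad
 t=\lceil300\sqrt\kappa\,\ell\rceil,\qquad q=\Big\lfloor\frac{n}{t(m+1)}\Big\rfloor.
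\]
\end{defi}

In proving Theorems \ref{thm:main}(ii) and \ref{thm:dual}(ii), we may assume that
\begin{equation}\label{eq:assume}
 q\ge10\qquad\text{and}\qquad tq\ge100\kappa.
\end{equation}
Indeed, if $q<10$, then $n\le C\sqrt k\,\ell^2$ and there is nothing to prove. If $q\ge10$ and $tq<100\kappa$, then $k\ge cn/\ell$. In this case $n/(\sqrt k\,\ell^2)\le C\sqrt{n/\ell}$, and the Euclidean ball is the required example by \eqref{eq:ball}. Under \eqref{eq:assume},
\begin{equation}\label{eq:q}
 q\ge\frac{cn}{\sqrt k\,\log^2N}.
\end{equation}

Consider a table with $t$ rows and $q$ columns. Attach a copy of $\R\oplus\R^m$ to each of its cells, and let $\cH\subseteq\R^n$ be the orthogonal sum of these $tq$ spaces. We write $(s,\theta)_{r,j}$ for the vector equal to $(s,\theta)$ in the cell $(r,j)$ and to zero elsewhere. Set
\[
 b_r=\sum_{j=1}^q(1,0)_{r,j},\qquad V=\{x\in\cH:\ \ip x{b_r}=0\text{ for all }r\in[t]\}.
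\]

\begin{defi}[Test vectors]
For each $r\in[t]$, choose $j_r$ uniformly in $[q]$ and $\theta_r$ uniformly in $\{\pm m^{-1/2}\}^m$, all independently. Define
\begin{align*}
 U_r&=(-1,\theta_r)_{r,j_r}, & Y_r&=U_r-\Exp U_r=U_r+\frac{b_r}{q}, & Y&=\sum_{r=1}^tY_r,\\
 W_r&=(\tfrac12,\theta_r)_{r,j_r}, & X_r&=W_r-\Exp W_r=W_r-\frac{b_r}{2q}, & X&=\sum_{r=1}^tX_r.
\end{align*}
\end{defi}

The vectors $X$ and $Y$ are centered and take values in $V$. If $x\in V$ has components $(s_{r,j},x_{r,j})$, then
\begin{equation}\label{eq:variance}
 \Exp\ip Yx^2=\frac1q\sum_{r,j}\Big(s_{r,j}^2+\frac{\norm{x_{r,j}}^2}{m}\Big).
\end{equation}
The same formula holds for $X$ with $s_{r,j}^2/4$ in place of $s_{r,j}^2$. Consequently,
\begin{equation}\label{eq:cov}
 \Exp\ip Yx^2\le\frac{\norm x^2}{q}\quad\text{and}\quad
 \Exp\ip Xx^2\le\frac{\norm x^2}{q}\qquad\text{for all }x\in\R^n.
\end{equation}

\begin{defi}\label{def:K}
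Let
\[
 K=\Big\{x\in\R^n:\ \Exp\big(\ip Yx-1\big)_+\le\frac1{10N},\quad \norm{\Pi_{V^\perp}x}\le1\Big\}.
\]
\end{defi}

This set is closed and convex, and contains a neighborhood of the origin. It is bounded: for $x\in V\setminus\{0\}$, the centered variable $\ip Yx$ is nonzero by \eqref{eq:variance}, so it is positive with positive probability. The body $K$ is invariant under permutations of the cells within a row, under sign changes of the $\R^m$-components, and under the reflection in $V$. These maps have no common nonzero fixed vector. Thus $K$ is centered.

By Markov's inequality, $\Prob(\ip Yx\ge2)\le\frac1{10N}$ for each $x\in K$. The union bound then shows that
\begin{equation}\label{eq:few}
 \Prob\big(h_P(Y)\le2\big)\ge0.9\qquad\text{for every polytope $P\subseteq K$ with at most $N$ vertices.}
\end{equation}

\subsection{The lower bound}

The key lemma says that the support function of a section of $K$ is much larger. We prove it in Section \ref{sec:key}.

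\begin{lemma}[Width of the sections]\label{lem:key}
Assume \eqref{eq:assume}. For every subspace $E\subseteq\R^n$ of codimension at most $\kappa$,
\[
 \Prob\Big(h_{K\cap E}(Y)\ge\frac q{10}\Big)\ge0.6.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $P$ be a polytope with at most $N$ vertices such that
\[
 P\subseteq K\cap E\subseteq z+\lambda(P-z),\qquad\lambda>1.
\]
Then $z\in P\subseteq K$. As $Y$ is centered,
\[
 \Exp\ip Yz_-=\Exp\ip Yz_+\le1+\frac1{10N}\le2,
\]
and so $\ip Yz\ge-20$ with probability at least $0.9$. With positive probability, this event occurs together with those in \eqref{eq:few} and Lemma \ref{lem:key}. For such a value of $Y$,
\[
 \frac q{10}\le h_{K\cap E}(Y)\le\lambda h_P(Y)-(\lambda-1)\ip Yz\le22\lambda.
\]
The result follows from \eqref{eq:q}.
\end{proof}

\section{Proof of the key lemma}\label{sec:key}

\subsection{A delocalized correction}

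We have to move $X$ into $E$ by a correction that is small in every cell. The orthogonal projection need not have this property, but a suitable operator exists once a few cells are dropped. The next lemma is a block version of the coherence-reducing reweighting of Cohen et al.\ \cite{CLMMPS}. Denote by $\Pi_i$ the orthogonal projection of $\cH$ onto the cell $i$, and let $\Pi_S=\sum_{i\in S}\Pi_i$ for a set $S$ of cells.

\begin{lemma}\label{lem:correction}
Let $F\subseteq\cH$ be a subspace of dimension at most $\kappa$, and let $\alpha>0$. There are a set $S$ containing all but at most $\kappa/\alpha$ cells and operators $T_1,T_2:\cH\to F$ with the following properties:
\begin{enumerate}
\item $\norm{T_1},\norm{T_2}\le1$;
\item $\norm{T_1\Pi_i}^2,\norm{T_2\Pi_i}^2\le\alpha$ for every cell $i$;
\item the range of $\Pi_S-T_1^*T_2$ is orthogonal to $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
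We may assume that $F\ne\{0\}$. Let $J:F\to\cH$ be the inclusion, and fix $\delta>0$. For weights $s_i\in(0,1]$, put
\[
 D=\sum_is_i\Pi_i,\qquad M=J^*DJ+\delta I,\qquad \Phi(s)=\log\det M-\alpha\sum_i\log s_i.
\]
Since $M\ge\delta I$, the function $\Phi$ tends to infinity when some weight tends to zero. Hence it attains its minimum. At a minimizer, let $Q=M^{-1/2}J^*D^{1/2}$. Then $QQ^*=I-\delta M^{-1}\le I$, and
\[
 s_i\frac{\partial\Phi}{\partial s_i}=s_i\tr(M^{-1}J^*\Pi_iJ)-\alpha=\norm{Q\Pi_i}_{HS}^2-\alpha.
\]
This quantity is nonpositive for every $i$, and vanishes if $s_i<1$. Since $\sum_i\norm{Q\Pi_i}_{HS}^2=\tr QQ^*\le\kappa$, the set $S=\{i:s_i=1\}$ omits at most $\kappa/\alpha$ cells.

The operators
\[
 T_1=QD^{1/2},\qquad T_2=Q\Pi_S=M^{-1/2}J^*\Pi_S
\]
satisfy (1) and (2). Moreover,
\[
 J^*T_1^*T_2=(M-\delta I)M^{-1}J^*\Pi_S=J^*\Pi_S-\delta M^{-1/2}T_2,
\]
so $\norm{J^*(\Pi_S-T_1^*T_2)}\le\sqrt\delta$. Let $\delta\to0$ along a sequence for which $S$ is constant and $T_1,T_2$ converge. The limits satisfy (1)--(3).
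\end{proof}

\subsection{Width of the sections}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $F$ be the orthogonal complement of $E\cap V$ in $V$, so that $\dim F\le\kappa$. Apply Lemma \ref{lem:correction} with
\[
 \alpha=\frac{100\kappa}{tq},
\]
and write $T=T_1^*T_2$. Consider the random vectors
\[
 x_1=\frac qt\,\Pi_V\Pi_SX,\qquad x_2=-\frac qt\,\Pi_VTX,\qquad x=\frac{x_1+x_2}{2}.
\]
Since $F\subseteq V$, the vector $x\in V$ is orthogonal to $F$, and therefore $x\in E$. We will show that with probability at least $0.6$, both $x_1$ and $x_2$ belong to $K$ and $\ip Yx\ge q/10$.

Let $Y'$ be an independent copy of $Y$, built from $j_r'$, $\theta_r'$ and $U_r'$, and let $\Exp'$ be the expectation with respect to it. As $Y'\in V$, the projection $\Pi_V$ can be omitted in inner products with $Y'$. The same is true for $Y$.

\step{1. The main term}
Expanding $Y_r'=U_r'+b_r/q$ and $X_r=W_r-b_r/(2q)$, we obtain
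\begin{equation}\label{eq:row}
 \ip{Y_r'}{\Pi_SX_r}
 =\mathbf 1_{\{j_r'=j_r,\ (r,j_r)\in S\}}\Big(\ip{\theta_r'}{\theta_r}-\frac12\Big)+\rho_r,
\end{equation}
where
\[
 \rho_r=\frac1{2q}\Big(\mathbf 1_{\{(r,j_r')\in S\}}+\mathbf 1_{\{(r,j_r)\in S\}}-\frac{\#\{j:(r,j)\in S\}}{q}\Big)
 \in\Big[-\frac1{2q},\frac1q\Big].
\]
Different rows are orthogonal. Thus $\ip{Y'}{x_1}\le1+q/2$ always, and $\ip{Y'}{x_1}\le1$ unless $\ip{\theta_r'}{\theta_r}>1/2$ for some $r$. For any fixed $X$, Hoeffding's inequality bounds the probability of the latter event by $te^{-m/8}\le tN^{-2}$. Since $tq\le n\le N/5$,
\[
 \Exp'\big(\ip{Y'}{x_1}-1\big)_+\le\frac{tq}{2N^2}\le\frac1{10N}.
\]
Hence $x_1\in K$ for every value of $X$.

\step{2. Four events}
Let $\mathcal U$ be the set of all possible values of $U_1,\dots,U_t$. We claim that each of the following inequalities fails with probability at most $0.1$:
\begin{align}
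 \#\{r:(r,j_r)\notin S\}&\le t/10,\label{eq:E1}\\
 |\ip Y{TX}|&\le t/10,\label{eq:E2}\\
 \norm{TX}^2&\le10\kappa/q,\label{eq:E3}\\
 \max_{u\in\mathcal U}|\ip u{TX}|&\le\frac{t}{8q\ell}.\label{eq:E4}
\end{align}

The left side of \eqref{eq:E1} has expectation at most $\kappa/(\alpha q)=t/100$. The operators $T_1,T_2$ are contractions of rank at most $\kappa$, so \eqref{eq:cov} gives
\[
 \Exp\norm{T_1Y}^2\le\frac\kappa q,\qquad \Exp\norm{TX}^2\le\Exp\norm{T_2X}^2\le\frac\kappa q.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:assume}, it follows that $\Exp|\ip Y{TX}|\le\kappa/q\le t/100$. Markov's inequality now proves the claim for \eqref{eq:E1}--\eqref{eq:E3}.

To treat \eqref{eq:E4}, fix $u\in\mathcal U$ and write $\ip u{TX}=\sum_r\ip u{TX_r}$. The summands are independent and centered. Each of the vectors $u$ and $W_r$ is supported in a single cell and has norm at most $\sqrt2$. By Lemma \ref{lem:correction},
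\[
 |\ip u{TW_r}|\le\norm{T_1u}\norm{T_2W_r}\le2\alpha,\qquad \norm{T^*u}^2\le\norm{T_1u}^2\le2\alpha.
\]
In view of \eqref{eq:cov}, Lemma \ref{lem:mgf} applies with $B=4\alpha$ and $\sigma^2=2\alpha/q$. Take $s=200q\ell^2/t$. Since $t\ge300\sqrt\kappa\,\ell$,
\[
 sB=\frac{8\cdot10^4\,\kappa\ell^2}{t^2}\le1,\qquad
 s^2\sigma^2=\frac{8\cdot10^6\,\kappa\ell^4}{t^3}\le\ell,\qquad
 s\cdot\frac t{8q\ell}=25\ell.
\]
Therefore $|\ip u{TX}|>t/(8q\ell)$ with probability at most $2N^{-24}$. The set $\mathcal U$ has $tq2^m\le N^{13}$ elements, and the union bound completes the proof of the claim.

For the rest of the proof, fix a value of $(X,Y)$ satisfying \eqref{eq:E1}--\eqref{eq:E4}.

\step{3. The correction term}
We have $\ip{Y'}{x_2}=\sum_r\xi_r$, where the variables
\[
 \xi_r=-\frac qt\Big(\ip{U_r'}{TX}-\Exp'\ip{U_r'}{TX}\Big)
\]
are independent and centered. By \eqref{eq:E4}, $|\xi_r|\le1/(4\ell)$. By \eqref{eq:cov} and \eqref{eq:E3},
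\[
 \sum_r\Exp'\xi_r^2\le\frac{q^2}{t^2}\cdot\frac{\norm{TX}^2}{q}\le\frac{10\kappa}{t^2}\le\frac1{16\ell^2}.
\]
Using $y_+\le e^{4\ell y}$ and Lemma \ref{lem:mgf} with $s=4\ell$, we get
\[
 \Exp'\big(\ip{Y'}{x_2}-1\big)_+\le e^{1-4\ell}\le\frac1{10N}.
\]
Thus $x_2\in K$, and $x\in K\cap E$ by convexity.

\step{4. The value of the functional}
Identity \eqref{eq:row} is algebraic, so it also holds with $Y'=Y$. Together with \eqref{eq:E1} and $q\ge10$, it yields
\[
 \ip Y{\Pi_SX}\ge\frac12\cdot\frac{9t}{10}-\frac t{2q}\ge0.4\,t.
\]
By \eqref{eq:E2},
\[
 h_{K\cap E}(Y)\ge\ip Yx\ge\frac q{2t}(0.4\,t-0.1\,t)\ge\frac q{10}.\qedhere
\]
\end{proof}

\section{Approximation of projections by polytopes with few facets}

Polarity does not preserve the distance when the center of homothety is free. We get around this by restricting the polar bodies to a hyperplane orthogonal to the center.

\begin{proof}[Proof of Theorem \ref{thm:dual}]
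To prove (i), place the Santal\'o point of $L$ at the origin, so that $L^\circ$ is centered. The proof of Theorem \ref{thm:main}(i) provides a subspace $E$ and a polytope $P$ with at most $N$ vertices such that $P\subseteq L^\circ\cap E\subseteq\lambda P$, where $\lambda$ obeys the required bound. Taking polars in $E$ gives
\[
 \lambda^{-1}P^\circ\subseteq\Pi_EL\subseteq P^\circ,
\]
and $P^\circ$ has at most $N$ facets.

To prove (ii), assume \eqref{eq:assume}, and let $L=K^\circ$ with $K$ from Definition \ref{def:K}. Let $E$ have codimension at most $k$. Suppose that a polytope $P\subseteq E$ with at most $N$ facets satisfies
\[
 \Pi_EL\subseteq P\subseteq z+\lambda(\Pi_EL-z)
\]
for some $z\in E$. The polar $Q$ of $P$ in $E$ has at most $N$ vertices and is contained in $K\cap E$. The subspace $E'=E\cap z^\perp$ has codimension at most $\kappa$, and every $x\in K\cap E'$ satisfies
\[
 h_P(x)\le\lambda h_L(x)-(\lambda-1)\ip zx\le\lambda.
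\]
This means that $K\cap E'\subseteq\lambda Q$. By Lemma \ref{lem:key} and \eqref{eq:few}, with positive probability
\[
 \frac q{10}\le h_{K\cap E'}(Y)\le\lambda h_Q(Y)\le2\lambda.
\]
The result follows from \eqref{eq:q}.
\end{proof}

\section{Approximation in the two remaining cases}

Here we apply Theorem \ref{thm:BK} to the approximating polytope instead of the body. The vertices of the polytope must then contain a net of $K$ in a metric that depends on the polytope itself. A volume argument resolves this circularity.

\begin{proof}[Proof of Theorem \ref{thm:other}]
Set $M=\lfloor\sqrt N\rfloor$.

\step{Step 1: Construction of the polytope}
Start with a simplex of maximal volume in $K$. Its volume is at least $n^{-n}|K|$, since $K$ lies in its homothetic copy with ratio $-n$. Whenever adding some $M$ points of $K$ to the current polytope more than doubles the volume of the convex hull, add them. After at most $n\log_2n$ steps, the process stops at a polytope $L\subseteq K$. Choose the Euclidean structure in which the covariance matrix of $L$ is the identity.

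Take any $x_1\in K$, and let $x_{j+1}$ be a point of $K$ farthest from $\{x_1,\dots,x_j\}$. Let $r$ be the largest distance from a point of $K$ to $\{x_1,\dots,x_M\}$. These $M$ points are at mutual distances at least $r$. The polytope $P=\conv(L,x_1,\dots,x_M)$ satisfies
\[
 P\subseteq K\subseteq P+rB_2^n,\qquad |P|\le2|L|,
\]
and has at most $n+1+M(n\log_2n+1)\le N$ vertices.

\step{Step 2: Choice of the subspace}
Let $g$ be the barycenter of $P$, and let $P_0=P-g$. By Lemma \ref{lem:cov}, the body $P_0$ is made isotropic by an operator of condition number at most $\sqrt{96}$. Theorem \ref{thm:BK} and Lemma \ref{lem:width}(3) therefore give
\[
 w(P_0)\,w(P_0^\circ)\le Cn\log^an.
\]
By Lemma \ref{lem:width}(2), $r\le Cw(P_0)/\sqrt{\log N}$. By Lemma \ref{lem:width}(1) applied to $P_0^\circ$, there is a subspace $E_0$ of codimension $k-1$ such that
\[
 \norm u\le\rho\,h_{P_0}(u)\quad\text{for all }u\in E_0,\qquad\text{where }\rho=Cw(P_0^\circ)/\sqrt k.
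\]
Take a subspace $E\subseteq E_0\cap g^\perp$ of codimension $k$. On $E$ we have $h_{P_0}=h_P$, and hence
\[
 h_K(u)\le h_P(u)+r\norm u\le(1+r\rho)h_P(u),\qquad u\in E.
\]
In other words,
\begin{equation}\label{eq:last}
 \Pi_EP\subseteq\Pi_EK\subseteq\frac{Cn\log^an}{\sqrt{k\log N}}\,\Pi_EP.
\end{equation}
This proves the bound for projections. Since the homothety in \eqref{eq:last} is centered at the origin, the bound for sections follows by applying \eqref{eq:last} to $K^\circ$ and taking polars.
\end{proof}

\appendix
\section{Proofs of the standard lemmas}

\begin{proof}[Proof of Lemma \ref{lem:mgf}]
For $|y|\le1$ we have $e^y\le1+y+y^2$. Thus $\Exp e^{s\xi_r}\le1+s^2\Exp\xi_r^2\le\exp(s^2\Exp\xi_r^2)$. Multiply these inequalities over $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Fix a direction, and let $\varphi_L$ and $\varphi_P$ be the densities of the corresponding marginals of the uniform measures on $L$ and $P$. Then $\varphi_L\le2\varphi_P$, so the variance of $\varphi_P$ is at least $1/2$.

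A log-concave density $\varphi$ on the line with variance $\sigma^2$ satisfies $\frac1{12}\le\sigma^2\norm\varphi_\infty^2\le1$; see \cite{Fradelizi}. Hence the variance of $\varphi_P$ is at most $\norm{\varphi_P}_\infty^{-2}\le4\norm{\varphi_L}_\infty^{-2}\le48$.
\end{proof}

\end{document}
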